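\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\CP{{\mathbb{CP}}}
\def\Osh{{\mathcal O}}
\def\Pic{\operatorname{Pic}}
\def\ord{\operatorname{ord}}
\def\dv{\operatorname{div}}
\def\Diff{\operatorname{Diff}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Twistor spaces of algebraic dimension two]
{Twistor spaces of algebraic dimension two and the second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a twistor space of algebraic dimension two over $n\CP^2$
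has $n\leq 35$, unless it carries a pencil of non-isotrivial elliptic
surfaces with at least $n-7$ reducible members.
\end{abstract}

\maketitle

\section*{Introduction}
This paper deals with the problem of finding the values of $n$ for which
the connected sum $n\CP^2$ has a self-dual metric whose twistor space $Z$
has algebraic dimension two. Recall that $Z$ is a compact complex
threefold with a real structure, and that $-K_Z=2F$, where $F$ is the
{\em fundamental line bundle}. The {\em algebraic dimension} $a(Z)$ is the
transcendence degree of the field of meromorphic functions of $Z$.
By a theorem of Poon~\cite{po} it is the anticanonical Iitaka dimension:
\[
a(Z)=\kappa(-K_Z).
\]
The values $0$, $1$ and $3$ occur for all $n\geq 5$ (see~\cite{df,lb,lp,ho}).
Campana and Kreussler~\cite{ck} showed that the value $2$ occurs for $n=4$.
Honda and Kreussler~\cite{hk} proved that, if $n>4$ and $a(Z)=2$, then
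$h^0(F)\leq 1$, and they left open the existence of such spaces.
Their proof uses the pencil $|F|$. Meromorphic functions can exist without
this pencil: for every $n\geq 5$, Honda~\cite{ho} found twistor spaces with
$a(Z)=1$ whose algebraic reduction is given by $|2F|$.

Here we make no assumption on $|F|$. If $a(Z)=2$, the algebraic reduction of
$Z$ is an elliptic fibration, and we denote its $j$-invariant by $j$.
Our main result is the following.

\begin{introthm}
Let $Z$ be a twistor space over $n\CP^2$ with $a(Z)=2$.
Then one of the following holds:
\begin{enumerate}
\item $n\leq 35$;
\item for some $k\geq 2$ there is a real pencil in $|kF|$, without fixed
components, such that $j$ is non-constant on its general member and at least
$n-7$ members have the form $D+\bar D$, where $D$ and $\bar D$ have no
common component.
\end{enumerate}
\end{introthm}

\begin{introcor}
If $n\geq 36$, no twistor space over $n\CP^2$ has an isotrivial elliptic
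fibration as its algebraic reduction.
\end{introcor}

This falls short of a complete solution of the problem. We know no example
as in (ii) with $n\geq 36$, but we have not been able to exclude one, and we
do not decide which values $5\leq n\leq 35$ occur.

The proof writes the anticanonical class of the base of the fibration as the
sum of an effective divisor and a nef and big one, and then runs a minimal
model program. This strategy is known from the work of Grassi~\cite{gra} and
Gross~\cite{gro} on projective elliptic threefolds. Our threefold is not
even Moishezon, so we only use the fibration in codimension one. In
exchange, the real structure gives a formula for $n$ in terms of the base,
and the lack of real points halves the Shioda--Tate bound.

The paper has five sections. Section 1 contains the formula for $n$.
In Section 2 we decompose the anticanonical class of the base and pass to a
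Del Pezzo surface or a conic bundle. Section 3 bounds the terms of the
formula by restricting the fibration to curves. The Del Pezzo case is treated
in Section 4, and the conic bundle case in Section 5.

\section{Basic setup}

A bar denotes the action of a real structure on divisors and line bundles.
We write $\rho^+$ and $\rho^-$ for the dimensions of the invariant and
anti-invariant parts of $\Pic_\qq$. A {\em real curve} is an invariant
irreducible curve, and an {\em orbit} is a reduced divisor $G\cup\bar G$ with
$G$ prime. A curve or a divisor may be real without having real points.

Let $Z$ be a twistor space over $n\CP^2$, with $n>0$. We use the following
standard facts (see~\cite{hi,lp,hk}).
\begin{itemize}
\item $Z$ is simply connected and has no real points. Moreover
$b_2(Z)=n+1$ and $b_3(Z)=0$.
\item $H^i(\Osh_Z)=0$ for $i>0$. Hence $\Pic(Z)=H^2(Z,\zz)$, and its invariant
part is $\zz F$.
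\item $Z$ is fibred over $n\CP^2$ by real twistor lines $L$, with $F\cdot L=2$.
Every non-zero effective divisor has positive degree on $L$. The deformations
of $L$ through one of its points cover a non-empty open set.
\end{itemize}

From now on we assume $a(Z)=2$. The algebraic reduction gives equivariant
morphisms
\[
Z\xleftarrow{\ \pi\ }W\xrightarrow{\ f\ }Y,
\]
where $W$ is smooth, $\pi$ is bimeromorphic, $Y$ is a smooth projective
surface and $\cc(Y)$ is the field of meromorphic functions of $Z$.
The general fibre of $f$ is an elliptic curve~\cite[Thm.~12.4]{ue}.
Every line bundle has degree zero on it, since otherwise $W$ would carry a big
line bundle. In particular no divisor dominates $Y$.

Only finitely many divisors are mapped to points by $f$. By Hironaka's
flattening theorem~\cite{hir}, after blowing up $Y$ and $W$ we can assume that
every prime divisor of $Z$ dominates a curve of $Y$. We can also assume that
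the preimage of the discriminant curve has simple normal crossings.

A general twistor line $L$ avoids the image of the exceptional locus of $\pi$.
Let $\ell=f_*L$. The deformations of $\ell$ through a general point cover an
open subset of $Y$. Thus $Y$ is rational, $\ell$ is nef and $\ell^2>0$.
We put $\phi=\pi_*f^*$, so that $\phi(G)\cdot L=G\cdot\ell$.

\begin{definition}
An irreducible curve $G\subset Y$ is {\em visible} if it is dominated by a
prime divisor of $Z$, and {\em hidden} otherwise. It is {\em split} if it is
real and is dominated by a non-real prime divisor of $Z$. It is {\em special}
if it is real and either hidden or split.
\end{definition}

There are finitely many hidden or split curves. We use the same words for the
non-contracted images of these curves on other models of $Y$.
Let $N\subset\Pic(Z)_\qq$ be the span of the classes of divisors, and put
\[
m:=\dim\Pic(Z)_\qq/N.
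\]
Since $N$ contains a non-zero real effective class, it contains $F$. Thus the
real structure acts by $-1$ on the quotient.

\begin{lemma}\label{hidden}
The following hold:
\begin{enumerate}
\item each orbit of $Y$ is dominated by at most one orbit of $Z$;
\item there is an equivariant exact sequence
\[
0\to\qq^{\{\text{hidden curves}\}}\to\Pic(Y)_\qq\xrightarrow{\ \phi\ }N
\to\qq^{\{\text{split curves}\}}\to 0,
\]
with action $-1$ on the last term;
\item the hidden curves have a negative definite intersection matrix and form
$\rho^+(Y)-1$ orbits. A real class orthogonal to all of them is a multiple
of $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two distinct orbits of $Z$ are positive multiples of $F$. So some
$h\in\cc(Y)$ vanishes on the first one and has a pole on the second one, and
they cannot dominate the same orbit. This proves (i).

On $\qq$-divisors, the kernel of $\phi$ is spanned by the hidden curves. By (i)
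its cokernel has a basis formed by one divisor $D-\bar D$ for each split curve.
Since $\phi$ is bijective on principal divisors, we get (ii). Finally (iii)
follows from the invariant part of (ii) and the Hodge index theorem, because
hidden curves are orthogonal to $\ell$.
\end{proof}

\begin{proposition}\label{formula}
Let $Y\to V$ be an equivariant birational morphism onto a surface with Du Val
singularities. Let $w$ be the number of special curves of $V$, and $u$ the
number of contracted real curves which are not special. Then
\[
n=1-\rho^+(V)+\rho^-(V)+w-u+m.
\]
\end{proposition}
\begin{proof}
The trace of the real structure on $\Pic(Z)_\qq$ is $1-n$. By
Lemma~\ref{hidden}(ii), it is obtained from the trace on $\Pic(Y)_\qq$ by
subtracting $m$ and the number of special curves of $Y$. The trace on
$\Pic(Y)_\qq$ is $\rho^+(V)-\rho^-(V)$ plus the number of contracted real curves.
\end{proof}

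\section{The anticanonical class of the base}

We refer to~\cite[Ch.~V]{bpv} for Kodaira's theory of elliptic surfaces.
Let $G\subset Y$ be an irreducible curve. Over a general small disc transversal
to $G$ the map $f$ is a smooth elliptic surface. The {\em type} of $G$ is the
type of the central fibre of its relatively minimal model. Let $e_G$ and $r_G$
be the Euler number and the multiplicity of this fibre, and let $p_G\leq e_G$
be the order of the pole of $j$ along $G$.

Assume that $G$ is dominated by a prime divisor $D$ of $Z$. A curve cut out by
$D$ on this surface has some multiplicity $\mu_D$ in the fibre, and some
discrepancy $c_D\geq 0$ over the relatively minimal model. We define
\[
\theta_G:=\frac{e_G}{12}+1-\frac1{r_G}+\frac{c_D}{\mu_D}.
\]
By Lemma~\ref{hidden}(i) this does not depend on $D$. It vanishes for all but
finitely many $G$.

\begin{lemma}\label{theta}
Let $G$ be a visible curve.
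\begin{enumerate}
\item If $G$ has type ${}_rI_i$ or $II$ and $c_D>0$, then
$\theta_G\geq e_G/12+1/2$.
\item If $e_G=0$ and $\theta_G>0$, then $\theta_G\geq 1/2$.
\item If $G$ is split, then $\theta_G\geq 1/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) the reduced Kodaira fibre has multiplicity at most two at each point.
Hence $\mu_D\leq 2r_Gc_D$, which gives the inequality. Statement (ii) follows.
If $G$ is split, either the Kodaira fibre is reducible and $e_G\geq 2$,
or (i) applies.
\end{proof}

\begin{lemma}\label{cbf}
We have $(K_Y+\sum\theta_GG)\cdot\ell=-4$, where the sum runs over the visible
curves.
\end{lemma}
\begin{proof}
Since $f_*K_W\neq 0$, there is a non-zero meromorphic $3$-form $\omega$ on $W$.
Write $\omega=f^*\omega_Y\wedge\eta$, where $\omega_Y$ is a rational $2$-form and
$\eta$ is a relative $1$-form. Let $\Delta$ be the discriminant of the period
lattice of $\eta$. Kodaira's canonical bundle formula, applied over the discs
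transversal to each curve $G$, shows that $\Delta$ is meromorphic on $Y$ and that
\[
\ord_D\omega=\mu_D\Big(\ord_G\omega_Y-\frac{1}{12}\ord_G\Delta
+\frac{e_G}{12}+1-\frac1{r_G}\Big)+c_D.
\]
Thus $K_Z\sim_\qq\phi(K_Y+\sum\theta_GG)$, and we conclude since $K_Z\cdot L=-4$.
\end{proof}

\begin{theorem}\label{model}
There is an equivariant birational morphism $Y\to V$, onto a projective surface
with Du Val singularities, and a decomposition into real $\qq$-divisors
\[
-K_V\equiv\Theta+P,\qquad \Theta=\sum\theta_GG,
\]
with the following properties:
\begin{enumerate}
\item $P$ is nef and big;
\item $\theta_G$ is the number defined above if $G$ is visible, and
$\theta_G\geq 1/3+p_G/12$ if $G$ is hidden;
\item either $V$ is a Del Pezzo surface with $\rho^+(V)=1$, or it is a real conic
bundle with $\rho^+(V)=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By negative definiteness we can contract orbits of hidden $(-1)$-curves until
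none is left. We get a smooth surface $Y_1$ on which $K\cdot G\geq 0$ for every
hidden curve $G$. Define the coefficients of the hidden curves in $\Theta$ by
requiring that $K+\Theta$ be orthogonal to all of them. By
Lemmas~\ref{hidden}(iii) and~\ref{cbf}, the class $P=-(K+\Theta)$ is a positive
multiple of $\ell$.

For a general constant $c$ consider
\begin{equation}\label{star}
\Theta^*:=\Theta+\tfrac1{12}\dv(j-c).
\end{equation}
Its visible part is effective. Hence its hidden part has non-positive degree on
every hidden curve, and so it is effective too. The coefficient
$\theta^*=\theta_G-p_G/12$ of a hidden curve then satisfies
$-\theta^*G^2\geq K\cdot G$. If $G$ is not a $(-2)$-curve, we have
$K\cdot G\geq\max(1,-G^2-2)$, so that $\theta^*\geq 1/3$.

Now contract all hidden $(-2)$-curves and run the real minimal model
program~\cite[\S2.2, \S3.7]{km}. It preserves Du Val singularities and, since
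$-K$ is big, it ends with a surface as in (iii). We conclude by pushing forward
$\Theta$ and $P$.
\end{proof}

\section{Restriction to curves}

By monodromy we always mean the action on the first homology of a smooth fibre
of $f$.

\begin{lemma}\label{monodromy}
The monodromy of $f$ is non-trivial. The same holds over a general member of a
base point free linear system of $Y$ which is not composed with a pencil.
\end{lemma}
\begin{proof}
Assume that the monodromy is trivial. Then $e_G=0$ for all $G$, so that
$R^1f_*\qq$ is constant of rank two on the complement $Y^\circ$ of a finite set.
The manifold $W^\circ=f^{-1}(Y^\circ)$ is simply connected, since it has a
Zariski open subset isomorphic to the complement in $Z$ of a set of codimension
at least two. By the Leray sequence some non-zero
$A\in H^2(Y^\circ,\qq)=\Pic(Y)_\qq$ pulls back to zero on $W^\circ$.
Hence there are $i>0$ and $h\in\cc(Y)$ such that $f^*(iA+\dv h)$ is supported
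over a finite set. This forces $iA+\dv h=0$, a contradiction.

The second statement follows from Zariski's theorem~\cite[Thm.~1.1]{fl}: if
$U\subset Y$ is Zariski open and $R$ is a general member of such a system, then
$\pi_1(R\cap U)\to\pi_1(U)$ is surjective.
\end{proof}

Let $R$ be a very general member of a base point free linear system of $Y$, and
assume that it is irreducible of genus $g$. If the system is real and has a real
member, then $R$ can be chosen real. For $x\in R$, let $e_x$ and $N_x$ be the
Euler number and the number of components of the fibre over $x$ of the
relatively minimal model $X$ of $f^{-1}(R)$.

\begin{proposition}\label{test}
Assume that the monodromy over $R$ is non-trivial.
\begin{enumerate}
\item If $g=0$, then $m\leq\sum_x(\frac56e_x-N_x+1)-2$.
\item Suppose that $R$ is real and that the system is pulled back from $V$. Let
$w_R$ be the number of special curves meeting $R$. Then
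\[
m+w_R\leq 5\,\Theta\cdot R+g-1<-5K_V\cdot R+g-1.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The hypothesis gives $b_1(X)=2g$. Thus $X$ is K\"ahler, $\Pic^0(X)$ comes from $R$
and $h^{1,1}(X)=\frac56\sum e_x+2g$.

Let $M$ be a line bundle on $Z$ whose class is not in $N$. Then
$f_*\pi^*M^{\otimes i}=0$ for all $i>0$, so $M$ is not torsion on a very general
fibre of $f$. Since $\Pic(Z)$ is countable and $R$ is very general,
$\Pic(Z)_\qq/N$ embeds in the N\'eron--Severi space of $X$ modulo vertical
classes. Its image is orthogonal to the fibre. The Shioda--Tate count now
gives (i).

In case (ii) the surface $f^{-1}(R)$ has no real points. A real $(-1)$-curve
would have some, so $X$ is obtained by contracting pairs of disjoint conjugate
curves, and it has no real points either. By the Lefschetz fixed point formula
the real structure has trace $-2$ on $H^{1,1}(X)$. The conjugation of line
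bundles is the opposite of this action. Hence the anti-invariant part of the
N\'eron--Severi space has dimension at most $h^{1,1}(X)/2-1$, and
\[
m\leq g-1+\sum_x\Big(\frac{5e_x}{12}-\nu_x\Big).
\]
Here $\nu_x=(N_x-1)/2$ if $x$ is not real, and $\nu_x$ is the number of pairs of
conjugate components if $x$ is real.

If $x$ lies on a special curve, put $\epsilon_x=1$ for real $x$ and
$\epsilon_x=1/2$ for non-real $x$. Put $\epsilon_x=0$ at all other points. Then
$w_R\leq\sum\epsilon_x$. So it is enough to prove, for each curve $G$ in the
support of $\Theta$ and each $x\in G\cap R$, that
\begin{equation}\label{local}
\frac{5e_x}{12}-\nu_x+\epsilon_x\leq 5\theta_G.
\end{equation}
A fibre over a real point carries a free involution. Thus it has even Euler
number and is not of type $II$, $III$ or $IV$. It has at most two real components
if it is a cycle, and at most one if it is a tree. It follows that
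$\nu_x\geq e_x/2-1$ for every $x$, and that a real fibre with $\nu_x=0$ has type
${}_rI_0$ or ${}_rI_2$.

Let $G$ be visible. Then \eqref{local} is clear if $\nu_x\geq\epsilon_x$.
Otherwise $G$ is split and $\nu_x=0$. In this case the two conjugate divisors
over $G$ cannot cut out components of the Kodaira fibre, so
Lemma~\ref{theta}(i) applies and gives \eqref{local}.

Let $G$ be hidden. The left hand side of \eqref{local} is at most $5/3$, unless
$x$ is real and the type is ${}_rI_2$, where it is at most $11/6$. We conclude by
Theorem~\ref{model}(ii).
\end{proof}

\section{Del Pezzo surfaces}

\begin{proposition}\label{dp}
If $V$ is a Del Pezzo surface with $\rho^+(V)=1$, then $n\leq 32$.
\end{proposition}
\begin{proof}
We use the classification of Del Pezzo surfaces with Du Val
singularities~\cite{hw}. Let $d=K_V^2$, so that $\rho^-(V)\leq 9-d$. The value
$d=7$ does not occur, since such a surface has a distinguished extremal ray and
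therefore $\rho^+\geq 2$. If $d=8$, then $V$ is a real quadric, and if $d=9$ it is
the real plane.

Choose a real curve $R$ in $|-2K_V|$ if $d=1$, in $|-K_V|$ if $2\leq d\leq 6$, a
plane section if $d=8$ and a line if $d=9$. These systems are ample and base
point free, so $w_R=w$. Lemma~\ref{monodromy} and Proposition~\ref{test}(ii) show
that $m+w$ is at most $10$, $5d-1$, $18$ and $13$ respectively. We conclude by
Proposition~\ref{formula}, which gives $n\leq 9-d+m+w$.
\end{proof}

\section{Conic bundles}

In this section $\psi:V\to B$ is a real conic bundle with $\rho^+(V)=2$ and
general fibre $R$. Each fibre is a smooth conic, a pair of lines or a double
line. There are exactly $\rho^-(V)$ pairs of lines, and each consists of two
conjugate lines. Write $w=w_h+w_v$, according to whether a special curve is
horizontal or vertical, and put $v:=\rho^-(V)+w_v$. Then
\begin{equation}\label{n}
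n=m+w_h+(v-u)-1.
\end{equation}
Observe also that $\Theta\cdot R<2$.

\begin{lemma}\label{horizontal}
If $B$ has no real points, then $n\leq 27$. Otherwise $m\leq 8$ and
$m+w_h\leq 13$, and moreover $m+w_h\leq 8$ if the monodromy over $R$ is
non-trivial.
\end{lemma}
\begin{proof}
Assume first that the monodromy over $R$ is trivial. Horizontal special curves
have $e_G=0$, hence $\theta_G\geq 1/3$, so $w_h\leq 5$. We claim that $m\leq 8$.
Map $Y$ birationally onto a Hirzebruch surface over $B$. Let $B'\subset Y$ be the
pull-back of a very general member of a very ample system of sections, and put
$X'=f^{-1}(B')$. By Lemma~\ref{monodromy} we have $\chi:=\chi(\Osh_{X'})\geq 1$.
Let $h:W\to B$ be the projection. The restriction map
\[
R^1h_*\Osh_W\to R^1h_*\Osh_{X'}=\Osh_B(-\chi)
\]
is generically surjective, because $R^1f_*\Osh_{f^{-1}(R)}$ is trivial. So it is
surjective on $H^1$. Since $H^1(B,R^1h_*\Osh_W)\subset H^2(\Osh_W)=0$, we get
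$\chi=1$, and Proposition~\ref{test}(i) proves the claim.

Assume now that the monodromy is non-trivial. If $B$ has real points,
Proposition~\ref{test}(ii) gives $m+w_h\leq 8$. If it has none, we use
Proposition~\ref{test}(i). Each summand is at most $\min(\frac56e_x,\frac53)$, so
$m\leq 10\,\Theta\cdot R-2<18$. Moreover $w_h\leq 11$ by Lemma~\ref{theta}(iii)
and Theorem~\ref{model}(ii).

Finally, if $B$ has no real points then $v=0$, and \eqref{n} gives $n\leq 27$.
\end{proof}

From now on $B$ is the real projective line. The divisors $S_t=\phi(\psi^*t)$ form
a real pencil on $Z$ without fixed components. We say that a real point $t$ is
{\em split} if $S_t$ has no real component, and we let $s$ be the number of split
points. A fibre counted by $v$ either lies over a split point, or has a
non-special real curve of $Y$ contracted into it. Thus
\begin{equation}\label{s}
v-u\leq s.
\end{equation}

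\begin{lemma}\label{parity}
Assume that $s\geq 2$, and let $t$ be a split point. Then the fibre of $W\to B$
over $t$ has the form $A+\bar A$, with $A$ an integral divisor supported on it.
The same holds for the fibre of $E\to B$, where $E$ is an equivariant resolution
of a real prime divisor of $W$ dominating $B$.
\end{lemma}
\begin{proof}
Choose a real coordinate $z$ on $B$ with its zero at $t$ and its pole at another
split point. On $Z$ we have $\dv z=D+\bar D$ for some divisor $D$. Hence on $W$ we
have $\dv z=\pi^*D+\overline{\pi^*D}$. A real prime divisor dominating $B$ has
coefficient zero in $\pi^*D$, so this equality restricts to $E$. We conclude by
taking the parts supported over $t$.
\end{proof}

The real effective cone of $V$ is spanned by $R$ and a second class $C$, with
$C^2\leq 0$. If $C^2<0$ we take $C$ to be an orbit, and we denote by $b$ its
coefficient in $\Theta$. Put $d=C\cdot R$. Let $\Theta_v$ be the vertical part of
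$\Theta$ and write
\[
-K_V\equiv\frac2dC+\gamma R,\qquad\Theta_v\equiv\gamma_vR.
\]
Since $-K_V-\Theta_v$ is big, we have $\gamma_v<\gamma$. Moreover
\begin{equation}\label{numbers}
K_V^2=\frac4{d^2}C^2+4\gamma,\qquad
(K_V+C)\cdot C=\Big(1-\frac2d\Big)C^2-d\gamma.
\end{equation}
There are at most $8-K_V^2$ singular fibres, and a special smooth fibre has
coefficient at least $1/6$. Hence
\begin{equation}\label{v}
v\leq 8-\frac4{d^2}C^2-4\gamma+6\gamma_v.
\end{equation}
When $C$ is an orbit with normalization $\tilde C$, we will use the adjunction
formula
\[
(K_V+C)\cdot C=\deg K_{\tilde C}+\deg\Diff\geq-4.
\]
The different $\Diff$ is effective. Its coefficients are at least $1/2$ over the
singular points of $V$, and at least $1$ over the singular points of $C$
(see~\cite[Ch.~16]{fa}).

\begin{proposition}\label{d3}
If $C^2=0$ or $d\geq 3$, then $n\leq 28$.
\end{proposition}
\begin{proof}
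If $C^2=0$, then $4\gamma=K_V^2\leq 8$ and \eqref{v} gives $v\leq 12$. If $C^2<0$
and $d\geq 3$, then \eqref{numbers} gives $\gamma\leq 4/3$ and $-C^2\leq 4d/(d-2)$,
so that $v\leq 8+16/3+8/3=16$. We conclude by \eqref{n} and
Lemma~\ref{horizontal}.
\end{proof}

If $d=2$, numerical arguments leave one configuration, for which we need the
topology of $Z$.

\begin{lemma}\label{good}
Assume that $C^2<0$ and $d=2$, that $\Theta=bC+\Theta_v$, and that $C$ has type
${}_rI_0$ or $I_0^*$. Call a pair of lines {\em good} if it is not contained in the
support of $\Theta$ and its node is not on $C$. Then there are at most three good
fibres.
\end{lemma}
\begin{proof}
We divide the proof in three steps.

\noindent{\em Step 1.}
Count $\rho^+(Y)$ by means of the fibres of $Y\to B$ and compare with
Lemma~\ref{hidden}(iii). We find that the number of horizontal hidden orbits is
$1+\sum(n_t-1)$. Here the sum runs over the orbits of points of $B$, and
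$n_t\geq 1$ is the number of visible orbits over $t$. The only possible horizontal
hidden orbit is $C$, so all $n_t$ are equal to $1$. In particular good fibres lie
over split points.

Let $\Delta\subset B$ be a topological disc containing the images of the good
fibres. Choose it so that all other fibres over $\Delta$ are smooth, meet $C$ in
two points and do not appear in $\Theta$. Let $U$ be the complement in
$\psi^{-1}(\Delta)\setminus C$ of a sufficiently large finite set. We regard $U$
as an open subset of $Y$.

Every curve meeting $U$ is visible with $\theta_G=0$. So the fibre over its general
point is a blow-up of a smooth non-multiple fibre, and its elliptic component is
the only one which sweeps out a divisor of $Z$. We contract the other components,
one family of $(-1)$-curves at a time~\cite{fn}. This gives a smooth torus
fibration $W'\to U$. The complement in $W'$ of an analytic set of codimension two
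is an open subset of $Z$.

\noindent{\em Step 2.}
Let $C$ have type ${}_rI_0$. The monodromy over $U$ is trivial, because the local
system extends to the smooth locus of $\psi^{-1}(\Delta)$, which is simply
connected. Assume that there are four good fibres $G_i+\bar G_i$, labelled so that
all $G_i$ meet the same component of $C\cap\psi^{-1}(\Delta)$. The classes
\[
\sum a_i(G_i-\bar G_i),\qquad\sum a_i=0,
\]
are orthogonal to both components, so they come from $H_2(U,\qq)$. They form a
negative definite space of dimension three.

The Chern class of the torus bundle $W'\to U$ lies in $H^2(U,\zz^2)$. So there is a
closed connected oriented surface $\Sigma\to U$, with $\Sigma^2<0$, over which the
bundle is topologically trivial. If $\alpha,\beta$ is a basis of the first homology
of the fibre, then the $3$-cycles $\Sigma\times\alpha$ and $\Sigma\times\beta$ of $W'$
have intersection number $\pm\Sigma^2\neq 0$. They can be moved off a set of real
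codimension four, so they can be taken inside $Z$. This contradicts $b_3(Z)=0$.

\noindent{\em Step 3.}
Let $C$ have type $I_0^*$. At the node of a good fibre, $V$ has equation $xy=t^a$.
The fundamental group $\zz/a$ of the link $M$ is generated by the vanishing cycle.
This cycle separates the two points of $C$ on a nearby fibre, so its monodromy is
$-1$. Hence $a$ is even.

With these twisted coefficients we have $H^2(M,\zz^2)\cong H_1(\zz/a,\zz^2)=0$, so
$W'$ has a continuous section over $M$. Since $K_V$ is trivial near the node, the
restriction of $K_{W'}$ to this section is the flat bundle with holonomy $-1$. Its
Chern class is $a/2\in H^2(M,\zz)=\zz/a$. As $K_Z=-2F$, this class is divisible by
two. Thus $4$ divides $a$.

Let $G$ be the middle curve of the minimal resolution of the node. It is real and
has multiplicity one in the fibre. Its meridian is $a/2\in\zz/a$, so $G$ has type
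${}_rI_0$. We claim that $r=1$. Take a loop in $G$ separating its intersections with
the two adjacent curves. The preimage in $W$ of a tubular neighbourhood of this
loop has fundamental group $\zz^2\rtimes\zz$, where the generator acts by $-1$.
The section lifts the meridian of $G$ to an element of $\zz^2$ which commutes with a
lift of the generator, and is therefore trivial. On the other hand, a loop bounding
a disc in this preimage winds around $G$ a multiple of $r$ times. This proves the
claim.

The elliptic component over $G$ is then a real divisor of multiplicity one in a
fibre of $W\to B$ over a split point. By Lemma~\ref{parity} there is at most one
good fibre.
\end{proof}

\begin{proposition}\label{d2}
If $C^2<0$ and $d=2$, then $n\leq 35$.
\end{proposition}
\begin{proof}
Here $b<1$, and $\gamma\leq 2$ by \eqref{numbers}. Write
$\Theta=bC+\Theta'+\Theta_v$. Intersecting $-K_V\equiv\Theta+P$ with $C$ we get
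\[
-(1-b)C^2\leq 2(\gamma-\gamma_v).
\]
If $b<5/6$, then \eqref{v} gives $v<8+8\gamma\leq 24$, and $n\leq 35$ by \eqref{n}
and Lemma~\ref{horizontal}.

Let $b\geq 5/6$, so that $\Theta'\cdot R<1/3$. By Lemma~\ref{theta}(ii) and
Theorem~\ref{model}(ii), the components of $\Theta'$ are visible and have $e_G>0$.
The sum $e'=\sum e_G\,G\cdot R$ over these components is at most $3$. Since
$2e_C+e'$ is divisible by $12$, we have $e'=0$ or $e'=2$.

If $e'=2$, then $e_C\equiv 5\pmod 6$, so that $p_C\geq 5$. The effective divisor
$\Theta^*$ of \eqref{star} has coefficient smaller than $7/12$ along $C$.
Intersecting $-K_V\equiv\Theta^*+P$ with $C$ gives $-\frac5{12}C^2\leq 4$. Hence
$v<22$ and we conclude as before.

If $e'=0$, then $\Theta'=0$. There are at most two fibres with $e_x>0$ over $R$, so
$j$ is constant on $R$. Since $6$ divides $e_C$, Lemma~\ref{good} applies. Let $q$ be
the number of pairs of lines whose node is on $C$. At such a node either
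$\tilde C\to B$ ramifies or $C$ is singular. Thus
$-2\gamma=(K_V+C)\cdot C\geq q-4$. Each fibre which is counted by $v$ and appears in
$\Theta$ contributes at least $1/12$ to $\gamma_v$. Therefore
\[
v\leq 12\gamma_v+q+3<27.
\]
Since $m\leq 8$ and $w_h\leq 1$, formula \eqref{n} gives $n\leq 34$.
\end{proof}

\begin{proposition}\label{d1}
If $C^2<0$ and $d=1$, then either $n\leq 24$, or $C$ has type ${}_rI_i$ with $i>0$
and $s\geq n-7$.
\end{proposition}
\begin{proof}
Assume first that $b\leq 1$. Then
\[
-2+\deg\Diff+\gamma_v=(K_V+C+\Theta_v)\cdot C
\leq(K_V+\Theta)\cdot C+(1-b)C^2\leq 0.
\]
The real section $C$ meets a real singular fibre at a singular point of that fibre,
hence at a singular point of $V$. So each fibre counted by $v$ contributes at least
$1/6$ to $\deg\Diff+\gamma_v$. Thus $v\leq 12$ and $n\leq 24$.

Now let $b>1$. By \eqref{n}, \eqref{s} and Lemma~\ref{horizontal} we have
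$n\leq s+12$, so we can assume $s\geq 2$. We consider the possible types of $C$.

Suppose that the type is additive. The fibre of $f$ over a general real point of $C$
is a tree of smooth rational curves. The real structure fixes no edge of the tree,
so the centre of the tree is a vertex. This vertex is invariant under monodromy
along $C$. It therefore sweeps out a real prime divisor, whose resolution $E$ is
ruled over $B$. By Lemma~\ref{parity} one fibre of $E\to B$ has the form $A+\bar A$.
Then $K_E\cdot A=-1$ and $A^2=-A\cdot\bar A$. The last number is even, because $E$
has no real points. This contradicts the parity of $A^2+K_E\cdot A$.

Suppose that the type is ${}_rI_0$. The elliptic components over $C$ sweep out a real
prime divisor. It is $\pi$-exceptional, since otherwise $b=1-1/r<1$. Its resolution
$E$ is thus uniruled, and the canonical bundle formula for $E\to B$ gives
\[
\sum_{t\in B}\Big(\frac{e_t}{12}+1-\frac1{r_t}\Big)<2,
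\]
where $e_t$ and $r_t$ refer to the relatively minimal model. By Lemma~\ref{parity},
the fibre of this model over a split point is multiple or singular, and its Euler
number is even. So it contributes at least $1/6$. Hence $s\leq 11$ and $n\leq 23$.

In the remaining case the type is ${}_rI_i$ with $i>0$. The monodromy over $R$ is then
non-trivial, so \eqref{n}, \eqref{s} and Lemma~\ref{horizontal} give $n\leq s+7$.
\end{proof}

We can now prove the result stated in the introduction.

\begin{proof}[Proof of the Theorem]
Assume that $n\geq 36$ and let $V$ be as in Theorem~\ref{model}. By
Proposition~\ref{dp} and Lemma~\ref{horizontal}, $V$ is a conic bundle over the real
projective line. By Propositions~\ref{d3}, \ref{d2} and~\ref{d1}, we have $s\geq n-7$
and $j$ has a pole along a section. Thus $j$ is non-constant on the general member of
the pencil $\{S_t\}$, and at least $n-7$ members have the required form. The pencil
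is real, so it is contained in $|kF|$ for some $k>0$. Finally $k\geq 2$, since
$h^0(F)\leq 1$ by~\cite{hk}.
\end{proof}

\begin{remark}
Lemma~\ref{parity} gives nothing in the last case of Proposition~\ref{d1}, because the
real structure can rotate a cycle of rational curves without preserving any
component. To obtain $n\leq 35$ for all twistor spaces of algebraic dimension two, it
would be enough to show that $s\leq 28$ in that case.
\end{remark}

\end{document}
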